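# The sharp bound for the diameter of Engel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strongly connected Engel graph of a finite group $G$ has diameter at most $6$, and at most $4$ if $G/Z_\infty(G)$ is not almost simple. Both bounds are attained. The best previous bounds were $16$ and $12$.

## 1. Introduction

The *Engel graph* $\Gamma(G)$ of a finite group $G$, introduced by Cameron, has vertex set $G\setminus Z_\infty(G)$. There is an arc $x\to y$ if $[x,{}_ny]=1$ for some $n\geq 1$. Distances $d(x,y)$ and diameters refer to directed paths. Put $\bar G=G/Z_\infty(G)$.

Completing work of Detomi, Lucchini and Nemmi [DLN], Lucchini and Spiga [LS1] proved that $\Gamma(G)$ is strongly connected unless $\bar G$ is one of the following:

$(*)$ a Frobenius group; $\mathrm{PSL}_2(q)$ with $q\ge4$ even or $q\equiv5\pmod 8$; $\mathrm{Sz}(q)$ with $q\ge 8$; $\mathrm{Aut}(\mathrm{Sz}(2^e))$ with $e$ an odd prime.

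For almost simple groups, Dalla Volta, Mastrogiacomo and Spiga [DMS] determined the least $n\ge 2$ for which the $n$th Engel word already gives strong connectivity. Lucchini and Spiga [LS2] then proved that outside $(*)$ the diameter is at most $16$, and at most $12$ if $\bar G$ is not almost simple. For soluble groups the sharp bound is $4$ [DLN, Theorem 1.3].

We determine the optimal constants for all finite groups.

**Theorem A.** *Let $G$ be a finite non-nilpotent group such that $\bar G$ is not in $(*)$. Then $\operatorname{diam}\Gamma(G)\le 6$. If $\bar G$ is not almost simple, then $\operatorname{diam}\Gamma(G)\le 4$.*

**Theorem B.** *For every sufficiently large prime $e$, the extension of $\mathrm{Sz}(8^e)$ by a field automorphism of order $e$ has Engel graph of diameter exactly $6$.*

The constant $4$ is attained by the soluble examples of [DLN].

Theorem A is proved in Sections 3–7. It uses the classification of finite simple groups. For sporadic groups it uses the Atlas [At] and published computations from [MP] and [DMS], but no new machine computation. Theorem B is proved in Section 8 by solving a double coset problem over a valued field, and then passing to finite fields by a theorem of Hrushovski.

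## 2. Tools

Since $\operatorname{diam}\Gamma(G)=\operatorname{diam}\Gamma(\bar G)$ [LS2, Lemma 2.1], we assume $Z_\infty(G)=1$. Write $X^\#=X\setminus\{1\}$. All vertices in paths are non-identity elements, and repetitions are allowed. Standard facts on groups of Lie type are taken from [GLS]. We also use two theorems.

* **[R]** A finite group with a fixed-point-free automorphism is soluble.
* **[GNT, Theorem A]** Suppose that a Sylow $r$-subgroup $R$ of a non-abelian simple group $L$ has normalizer of odd order. Then $R$ is cyclic, or $L\cong \mathrm{PSL}_2(r^f)$ with $r^f\equiv3\pmod4$.

The identity $[x,y]=(y^x)^{-1}y$ gives the following rule, which we use without comment.

> If $\langle y,y^x\rangle$ is nilpotent, then $x\to y$. In particular, $x\to y$ if $x$ normalizes a nilpotent subgroup containing $y$.

Call $x$ *good* if $\langle s,s^x\rangle$ is a $2$-group for some involution $s$. Then $x\to s$. An element that normalizes a nontrivial $2$-subgroup is good.

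With $s,t$ ranging over the involutions of $G$, put
$$\operatorname{out}(x)=\min_s d(x,s),\qquad \operatorname{in}(z)=\min_t d(t,z),\qquad D=\max_{s,t}d(s,t).$$
Then $d(x,z)\le \operatorname{out}(x)+D+\operatorname{in}(z)$.

**Lemma 2.1.** *Let $s,t$ be involutions of $G$.*

1. *If $s,t$ are not conjugate, then $d(s,t)\le2$. If $G$ has at least two classes of involutions, then $D\le3$.*
2. *If $t\in O_2(M)$ for a subgroup $M$ with $|M|^2>|G|$, then $d(s,t)\le2$.*

*Proof.* Part 1 is the Brauer–Fowler argument; see [MP, Lemma 3.5]. For part 2, choose $1\neq m\in M\cap M^s$. Either $s$ centralizes $m$, or it inverts $m^{-1}m^s\ne1$. So $s\to u\to t$ for some $u\in M^\#$. ∎

Recall that a Carter subgroup is a self-normalizing nilpotent subgroup, and that the Carter subgroups of a soluble group are conjugate.

**Lemma 2.2.** *Let $z$ normalize a nilpotent subgroup $A$.*

1. *The element $z$ lies in a Carter subgroup of $A\langle z\rangle$.*
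2. *Suppose $A\trianglelefteq N$ and $[N,z]\le A$. For each prime $r$ dividing $|N:A|$, there is $w\in N$ of order $r$ with $w\to z$.*

*Proof.* Let $C$ be a maximal nilpotent subgroup of $A\langle z\rangle$ containing $z$. Its normalizer in $A\langle z\rangle$ is $N_A(C)C$. This is a product of two normal nilpotent subgroups, so it equals $C$.

In part 2, $N$ normalizes $A\langle z\rangle=AC$. The Frattini argument gives $N=AN_N(C)$. Take $w\in N_N(C)$ of order $r$. ∎

## 3. Groups that are not almost simple

**Proposition 3.1.** *If $G$ is neither almost simple nor Frobenius, then $d(x,z)\le4$ for all $x,z\in G^\#$.*

*Proof.* Let $F=F(G)$. Suppose first that $F=1$. The socle is $N=S_1\times\dots\times S_k$, with $k\ge2$ and each $S_i$ non-abelian simple. By [R], there are nontrivial elements $a=(a_i)\in C_N(x)$ and $b=(b_i)\in C_N(z)$. The element $x$ normalizes the abelian group $\langle a_1,\dots,a_k\rangle$.

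If $a_i\ne1\ne b_j$ for some $i\neq j$, then $x\to a_i\to b_j\to b\to z$. Otherwise $a$ and $b$ lie in the same factor, and $x\to a\to c\to b\to z$ for any $c\neq1$ in another factor.

Now let $F\ne1$, and suppose $d(x,z)>4$. We begin as in [DLN, Section 3]. Let $y\in C_G(z)^\#$. No $w\in N_G(\langle y\rangle)^\#$ centralizes an element $f\in F^\#$, since otherwise $x\to f\to w\to y\to z$. So $FN_G(\langle y\rangle)$ is a Frobenius group with complement $N_G(\langle y\rangle)$.

Choose $y\in C_G(z)$ of prime order with $H=N_G(\langle y\rangle)$ as large as possible. Let $r$ be the smallest prime dividing $|H|$. By the structure of Frobenius complements [MP, Lemma 2.1], $H$ has a unique subgroup of order $r$. This subgroup is central in $H$ by the choice of $r$, so it centralizes $z\in H$. By maximality its normalizer is $H$. We may therefore assume that $y$ has order $r$.

Suppose $r=2$. Then $y$ inverts $F$, so $[G,y]\le C:=C_G(F)$. Since $C\cap H=1$, the involution $y$ acts fixed-point-freely on $C$. Thus $C$ is abelian of odd order, and $C\le F$. The Frattini argument for $C\langle y\rangle\trianglelefteq G$ gives $G=FH$. So $G$ is Frobenius, a contradiction.

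Suppose $r$ is odd, so that $|H|$ is odd. A Sylow $r$-subgroup $R$ of $H$ is cyclic and contains $y$. Hence $N_G(R)\le H$, and $R$ is Sylow in $G$. By the choice of $r$ we have $N_G(R)=C_G(R)$, so Burnside's theorem gives a normal $r$-complement $K$ in $G$.

We claim that $K$ is soluble. Otherwise $K\langle y\rangle$ has a chief factor $S^m$ with $S$ a non-abelian simple $r'$-group. If $y$ moves a factor, its fixed points on $S^m$ contain a copy of $S$. If not, then by the classification $y$ induces on $S$ the identity or a conjugate of a field automorphism. In all cases the group of fixed points has even order. By coprime action it is a section of $C_K(y)\le H$, a contradiction.

So $G$ is soluble, and $d(x,z)>4$ contradicts [DLN, Theorem 1.3]. ∎

In Sections 4–7, $G$ is almost simple with socle $L$. We regard $A_5\cong \mathrm{PSL}_2(5)$ as $\mathrm{PSL}_2(4)$. We regard $\mathrm{PSL}_3(2)$, ${}^2G_2(3)'$ and $A_6\cong\mathrm{Sp}_4(2)'$ as $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$ and $\mathrm{PSL}_2(9)$, and $G_2(2)'$ as $\mathrm{PSU}_3(3)$. The Tits group is treated in Section 7.

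## 4. Alternating groups

**Lemma 4.1.** *Every element $x$ of $A_n$, $n\ge6$, is good.*

*Proof.* We may assume that $x\neq 1$ has odd order. Suppose there are six distinct points $a,ax,ax^2,b,bx,bx^2$. Then $s=(a\ b)(ax\ bx)$ commutes with $s^x$. Otherwise $x$ is a $3$-cycle or a $5$-cycle. A $3$-cycle normalizes a four-group. For $x=(1\,2\,3\,4\,5)$, take $s=(2\,4)(5\,6)$ as in [DLN]; then $ss^x$ has order $4$. ∎

Let $L=A_n$ with $n\ge7$. Then $\operatorname{out}(x)\le1$ for all $x\in G^\#$. Lemma 2.1 gives $D\le3$: there are at least two classes of involutions unless $G=A_7$, where we use $M=(A_4\times 3){:}2$.

It remains to show that $\operatorname{in}(z)\le2$ for $z$ of odd order.

* If $z$ has at least two nontrivial cycles, then the abelian group generated by its cycles is normalized by a four-group of $S_n$. So $\operatorname{in}(z)\le 1$.
* A $3$-cycle commutes with an involution of $L$.
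* Let $z$ be an $m$-cycle with $m\ge5$, viewed as a translation of $\mathbb Z/m$. The group $(\mathbb Z/m)^\times$ normalizes $\langle z\rangle$ and contains an even permutation $w$ of prime order. If this order is odd, the cycles of $w$ through $1$ and $-1$ are distinct and nontrivial. So $\operatorname{in}(w)\le1$ in any case, and $w\to z$.

Hence $\operatorname{diam}\Gamma(G)\le1+3+2=6$.

## 5. Lie type of rank at least two, and $\mathrm{PSU}_3(q)$

Let $L$ be of Lie type in characteristic $p$. Assume that its BN-pair has rank at least $2$, or that $L=\mathrm{PSU}_3(q)$.

The next lemma is known in the language of buildings; see [DPV] for rank at least $3$. We give a short uniform proof.

**Lemma 5.1.** *Suppose the rank is at least $2$, and let $x\in\mathrm{Aut}(L)$. Then $x$ maps some chamber of the building to a non-opposite chamber. In particular, if $p=2$, every element of $L$ is good.*

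*Proof.* Let $W_0$ be the Weyl group of the BN-pair, with longest element $w_0$. For $w\in W_0$, let $P_w$ be $(-1)^{\ell(w)}$ times the adjacency matrix over $\mathbb F_p$ of the relation "relative position $w$" on chambers. Reducing the Hecke algebra relations modulo $p$ gives, for each simple reflection $s$,
$$P_wP_s=\begin{cases}P_{ws}&\text{if }\ell(ws)>\ell(w),\\ P_w&\text{otherwise.}\end{cases}$$

Let $c$ be a Coxeter element, so $c\neq w_0$. Let $X$ be the permutation matrix of $x$. Conjugation by $X$ permutes the $P_s$. Multiplying $P_w$ by all the $P_s$, in any order, increases the length of the index unless $w=w_0$. So for every large power $m$ of $p$,
$$(XP_c)^m=X^mP_{w_0}=(XP_{w_0})^m .$$
Since $\operatorname{tr}(Y^m)=\operatorname{tr}Y$ over $\mathbb F_p$, we get $\operatorname{tr}(XP_c)=\operatorname{tr}(XP_{w_0})$.

If $x$ mapped every chamber to an opposite one, the left side would be $0$. The right side would be, up to sign, the number of chambers, which is $1$ modulo $p$. This is a contradiction.

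The last assertion holds because the Sylow $p$-subgroups of non-opposite chambers meet nontrivially. ∎

**Lemma 5.2.** *We have $d(x,t)\le4$ for every $x\in G^\#$ and every involution $t\in L$.*

*Proof.* Suppose the rank is at least $2$. Then $t$ centralizes a nontrivial $p$-element $u\in L$. This is clear for $p=2$. For odd $p$, three roots $\alpha,\beta,\alpha+\beta$ cannot all take the value $-1$ on $t$, so $t$ is not regular semisimple.

By Lemma 5.1, there is a Sylow $p$-subgroup $U$ such that $U\cap U^{x^{-1}}$ contains a simple root subgroup of $U$. Let $y\neq1$ lie in this root subgroup. Then $y,y^x\in U$, so $x\to y$. Also $y\in O_p(P)$, where $P\geq U$ is the minimal parabolic subgroup belonging to another simple root.

Let $U'$ be a Sylow $p$-subgroup containing $u$. Choose an apartment containing the chambers of $U$ and $U'$. Then $P$ contains two opposite root subgroups of this apartment, and one of them lies in $U'$. For $1\ne y'\in P\cap U'$, the group $\langle y,y'\rangle$ is a $p$-group. Hence
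$$x\to y\to y'\to u\to t.$$

Now let $L=\mathrm{PSU}_3(q)$, $q\geq 3$, acting on $\mathrm{PG}(2,q^2)$ with polarity $\perp$. For a point $v$, let $H_v\le L$ be the group of perspectivities with centre $v$ and axis $v^\perp$. It is abelian of order $q$ or $(q+1)/(3,q+1)$, so it is nontrivial. If $u\perp v$ and $u\neq v$, then $H_u$ and $H_v$ normalize each other and meet trivially. Hence $[H_u,H_v]=1$ whenever $u\perp v$.

Apply Lemma 5.1 to $\mathrm{PSL}_3(q^2)$ and the duality $\delta:v\mapsto(v^x)^\perp$. It gives a flag $(v,l)$ with $v\in v^\delta$ or $l^\delta\in l$. In the second case the point $l^\delta$ lies on its own image under $\delta$. So some point $v$ satisfies $v\perp v^x$, and then $x\to y$ for $y\in H_v^\#$.

The involution $t$ is a perspectivity, so it lies in some $H_{v'}$. Take $u\in v^\perp\cap v'^\perp$ and $y'\in H_u^\#$. Then $x\to y\to y'\to t$. ∎

**Lemma 5.3.** *For every $z\in G^\#$ there is an involution $t\in L$ with $d(t,z)\le2$.*

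*Proof.* Let $\mathbf G$ be the adjoint algebraic group of $L$, and let $W$ be its Weyl group.

*Claim.* If $w\in L$ has prime order $r$ dividing $p|W|$, then $t\to w$ for some involution $t\in L$.

This is clear if a Sylow $r$-normalizer in $L$ has even order. So by [GNT] we may assume that $r$ is odd and the Sylow $r$-subgroups are cyclic. This excludes $r=p$. It also excludes $L={}^2F_4(q)$, where $r$ would be $3$.

In the remaining cases, $L$ has a section which is a Weyl group of order divisible by $r$:

* For untwisted $L$, take $W$.
* For ${}^2A_n$, ${}^2D_{2k+1}$ and ${}^2E_6$, take $W$ again. It arises from the normalizer of the maximal torus on which the Frobenius map acts as the $(-q)$th power.
* For ${}^2D_{2k}$ and ${}^3D_4$, take the relative Weyl group, of type $B_{2k-1}$ or $G_2$.

All elements of Weyl groups are real. By the Frattini argument, some nontrivial $r$-subgroup of $L$ therefore has normalizer of even order. Since the Sylow $r$-subgroups are cyclic, so does $\langle w\rangle$. This proves the claim.

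By [R], there is $y\in C_L(z)$ of prime order $\ell$. We are done if an involution of $L$ has an arc to $y$, so assume that none has. Then $\ell\nmid p|W|$, the order of $C_L(y)$ is odd, and the Sylow $\ell$-subgroups of $L$ are cyclic by [GNT].

A non-regular semisimple element centralizes a subgroup of Lie type, which has even order. So $y$ is regular. The component group of $C_{\mathbf G}(y)$ has exponent dividing $\ell$ and order dividing $|W|$, so it is trivial. Thus $C_{\mathbf G}(y)$ is a maximal torus.

Put $A=C_L(y)$ and $N=N_L(\langle y\rangle)$. Then $A$ is abelian and $N/A$ embeds in $W$. Burnside's transfer theorem gives $N\ne A$. Also $[N,z]\le L\cap C_G(y)=A$. Lemma 2.2 gives $w\in L$, of prime order dividing $|W|$, with $w\to z$. Now apply the claim. ∎

Lemmas 5.2 and 5.3 give $\operatorname{diam}\Gamma(G)\le6$.

## 6. The remaining groups of rank one

Let $L$ be $\mathrm{PSL}_2(q)$ with $q\ge4$ and $q\neq5$, or $\mathrm{Sz}(q)$ with $q\ge 8$, or ${}^2G_2(q)$ with $q\ge27$. Let $p$ be the characteristic. We recall the following facts [GLS, Su, W].

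* Distinct Sylow $p$-subgroups meet trivially, and each acts regularly on the set of the others. The intersection of the normalizers of two of them is a split torus, which is cyclic and nontrivial.
* The centralizer of an element of odd prime order other than $p$ is a maximal torus.
* Let $A$ be a maximal torus, or a Sylow $p$-subgroup with $p$ odd. Then $N_L(A)/A$ is cyclic. Its order is even, except when $L=\mathrm{PSL}_2(q)$, $q\equiv3\pmod4$, and $A$ is a Sylow $p$-subgroup. Call this the *odd case*.

By [R], every element of $G$ centralizes an element of prime order in $L$. This gives:

**(6.1)** *Every element of $G$ centralizes an involution of $L$, or normalizes a subgroup $A$ as above.*

Apply Lemma 2.2 with $N/A$ the subgroup of order $2$ in $N_L(A)/A$. This gives:

**(6.2)** *If $z$ normalizes $A$, then outside the odd case $t\to z$ for some involution $t\in L$.*

**(6.3)** *We have $d(s,u)\le2$ for every involution $s\in G$ and every $p$-element $u\in L^\#$.*

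Indeed, let $U$ be the Sylow $p$-subgroup containing $u$. If $U^s=U$, then $s\to u$. Otherwise $s$ normalizes the split torus $H=N_L(U)\cap N_L(U^s)$, and $s\to h\to u$ for $h\in H^\#$.

The next fact is a form of [LS1, Section 3.2].

**(6.4)** *Let $L=\mathrm{PSL}_2(q)$ with $q$ odd and $q\not\equiv5\pmod 8$. If an involution $t\in L$ does not normalize the Sylow $p$-subgroup $U$, then $[u,t]$ is a $2$-element for some $u\in U^\#$. Hence elements of order $p$ are good, and $d(s,t)\le3$ for all involutions $s,t\in L$.*

To prove this, work in $\mathrm{SL}_2(q)$ with $u=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Then $\operatorname{tr}[u,t]=2+a^2c^2$, where $c\ne0$ is the lower left entry of $t$. So we need a $2$-element of trace $\tau\ne\pm2$ with $\tau-2$ a square.

If $q\equiv1\pmod 8$, take $\tau=0$. If $q\equiv3\pmod4$, take $\tau=\lambda+\lambda^{-1}$, where $\lambda$ generates the Sylow $2$-subgroup of the norm one group of $\mathbb F_{q^2}$. Then $\lambda=\mu^2$ with $\mu^{q+1}=-1$. So $\mu-\mu^{-1}\in\mathbb F_q$ and $\tau-2=(\mu-\mu^{-1})^2$. The last sentence of (6.4) follows from (6.3) and the conjugacy of elements of order $p$ under $\mathrm{PGL}_2(q)$.

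Finally, we quote [LS1, Lemma 3.1 and Section 8.2.2], supplemented by Lemma 4.1 for $q=9$.

**(6.5)** *Let $A$ be a torus of order $(q+1)/2$ in $\mathrm{PSL}_2(q)$ with $q\equiv1\pmod 4$, or of order $q\pm\sqrt{3q}+1$ in ${}^2G_2(q)$. Then some element of $A^\#$ has an arc to an involution of $L$.*

Now assume that $G$ is not in $(*)$, and fix $x,z\in G^\#$. By (6.1), either $x$ has an arc to an involution of $L$, or $x$ has an arc to every element of some $A^\#$.

**Case 1: $p=2$.** By (6.1)–(6.3), $d(s,z)\le3$ for every involution $s\in G$. So it suffices to show that $\operatorname{out}(x)\le3$. A split torus normalizes a Sylow $2$-subgroup, so we may assume that $A$ is non-split. Since $G\neq L$, it contains a field automorphism $\beta$ of prime order $e$. Write $q=q_0^e$.

If $e=2$, then $L=\mathrm{SL}_2(q)$. Up to conjugacy, $A$ is generated by some $g=\left(\begin{smallmatrix}0&1\\1&\lambda\end{smallmatrix}\right)$. As in [LS1], $[g,\beta]$ is upper unitriangular. So $x\to g\to\beta$.

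Let $e$ be odd. For $L=\mathrm{SL}_2(q)$, the number $q_0+1$ divides $|A|=q+1$. For $L=\mathrm{Sz}(q)$ we have $q_0\ge8$, because $G$ is not in $(*)$. The non-split tori of $\mathrm{Sz}(2^f)$ have orders $|(1+i)^f\pm1|^2$, where $i^2=-1$. So $|A|$ is divisible by one of the numbers $q_0\pm\sqrt{2q_0}+1>1$.

In both cases some $g\in A^\#$ commutes with a conjugate $\beta'$ of $\beta$. Since $\beta'$ commutes with an involution, $\operatorname{out}(x)\le3$.

**Case 2: $L={}^2G_2(q)$.** Every involution centralizes a nontrivial $3$-element. So $D\le3$ by (6.3), and $\operatorname{out}(x)\le2$ if $A$ is a Sylow $3$-subgroup. The tori of order $q\pm1$ contain involutions, and (6.5) covers the other tori. Hence $d(x,z)\le2+3+1$.

**Case 3: $L=\mathrm{PSL}_2(q)$ with $q\equiv1\pmod8$.** Split tori have even order. So by (6.4) and (6.5), $x$ reaches an involution of $L$ in two steps. Hence $d(x,z)\le2+3+1$.

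**Case 4: $L=\mathrm{PSL}_2(q)$ with $q\equiv5\pmod8$ and $|G:L|$ even.** Here $G\ge\mathrm{PGL}_2(q)$, so $D\le3$ by Lemma 2.1. The commutator of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&a^2/2\\1&0\end{smallmatrix}\right)$ has trace $0$, so elements of order $p$ in $L$ are good in $G$. As in Case 3, $d(x,z)\le2+3+1$.

**Case 5: $L=\mathrm{PSL}_2(q)$ with $q\equiv5\pmod8$ and $|G:L|>1$ odd.** The group $G$ is normal in $\mathrm{Aut}(L)$ and contains a field automorphism $\beta\neq1$. Involutions and split tori of $L$ normalize Sylow $p$-subgroups. So by (6.5) there is a Sylow $p$-subgroup $U$ with $d(x,u)\le3$ for all $u\in U^\#$.

Choose an involution $t\in L$ with $t\to z$. It is determined by its two fixed points on the projective line. By $3$-transitivity, some $\mathrm{PGL}_2(q)$-conjugate $\beta'$ of $\beta$ fixes these points and the point fixed by $U$. Then $\beta'$ centralizes $t$ and some $u\in U^\#$. So $u\to\beta'\to t\to z$, and $d(x,z)\le6$.

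**Case 6: $L=\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$.** We first show that $d(x,t)\le4$ for each involution $t\in L$. This follows from (6.4) if $x$ has an arc to an involution of $L$, as it does when $A$ is a non-split torus. Otherwise $x$ reaches every element of some $U^\#$ in two steps. No involution of $L$ normalizes $U$, so (6.4) gives $d(x,t)\le3$.

It remains to reach $z$ from an involution of $L$ in two steps. By (6.1) and (6.2), we may assume that $z$ normalizes a Sylow $p$-subgroup $U$. It suffices to find $w\to z$ such that $w$ normalizes a split torus.

If $z\in U$, take $w$ in a split torus of $N_L(U)$. Otherwise choose $w\in Uz$ normalizing a second Sylow $p$-subgroup. Then $w\neq 1$ normalizes a split torus, and $U\langle w\rangle=U\langle z\rangle$. By Lemma 2.2, after conjugating $w$ we may assume that $w$ and $z$ lie in one Carter subgroup. So $w\to z$.

## 7. Sporadic groups and the Tits group

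Unattributed facts on classes, centralizers and subgroups in this section come from [At].

**Lemma 7.1.** *The following elements are good:*

1. *irreducible elements of $\mathrm{PSL}_3(q)$, for $q$ odd;*
2. *all elements of $\mathrm{PSL}_2(17)$;*
3. *all elements of $M_{11}$, $M_{12}$, $M_{23}$, $J_3$, $O'N$, $\mathbb B$ and $\mathbb M$.*

*Proof.* (1) Let $x$ be irreducible and let $v$ be a point. Then $v^{x^{-1}},v,v^x$ are not collinear. Let $s$ be the involutory homology with centre $v$ whose axis passes through the other two points. Each of $s,s^x$ has its centre on the axis of the other, so they commute.

(2) Elements of order $3$ normalize four-groups, and (6.4) covers order $17$. Elements of order $9$ lift to matrices of trace $\pm3,\pm4,\pm7$, and the trace determines the class.

Let $s=\operatorname{diag}(4,-4)$. If $x\in\mathrm{SL}_2(17)$ has diagonal entries $(a,d)$, then $\operatorname{tr}[x,s]=4ad-2$. The choices $(1,2),(5,-1),(1,6)$ give commutators of trace $6,-5,5$. These have distinct eigenvalues in $\mathbb F_{17}$, so they are $2$-elements.

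(3) Only elements with centralizer of odd order need attention.

*$M_{11}$ and $M_{12}$.* These elements have order $5$ or $11$, and lie in a subgroup $A_6$ or $\mathrm{PSL}_2(11)$ respectively.

*$J_3$.* Elements of class $3B$, or of order $9$ or $17$, lie in $\mathrm{PSL}_2(17)$. Those of order $15$ lie in $2^4{:}(3\times A_5)$, and those of order $19$ lie in $\mathrm{PSL}_2(19)$.

*$O'N$.* Elements of order $p\in\{11,31\}$ lie in $\mathrm{PSL}_2(p)$. Those of order $19$ are irreducible in $\mathrm{PSL}_3(7)$. Those of class $7B$ are regular unipotent in $\mathrm{PSL}_3(7)$, so they lie in $\Omega_3(7)\cong\mathrm{PSL}_2(7)$. If $x$ has order $15$, apply Lemma 4.1 to its $5$-part in $C(x^5)=3^2\times A_6$.

*$M_{23}$.* Consider the $253$ blocks $B$ of $S(4,7,23)$. Any two points lie in $21$ blocks, so $\sum_B|B\cap B^x|\ge23\cdot21>253$. Hence $|B\cap B^x|\in\{3,7\}$ for some $B$. The stabilizer $Q{:}A_7$ of $B$, with $Q=2^4$, is transitive on the $140$ blocks that meet $B$ in three points. Since $16\nmid140$, some involution $s\in Q$ fixes $B^x$. Then $s$ and $s^x$ lie in the $2$-group $\langle s\rangle Q^x$.

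*$\mathbb B$ and $\mathbb M$.* We use a variant of the counting method of [LS1, Section 8.1] and [DMS, Section 5]. Let $n$ be the size of the class $2A$. Relate two of its members if they generate a $2$-group. Let $Y$ be the adjacency matrix of this relation and $k$ its valency.

The permutation character on $2A$ is multiplicity-free. So $Y$ acts on the constituent $\chi$ as a scalar $\lambda_\chi$, where $\lambda_1=k$ and $\sum\chi(1)|\lambda_\chi|^2=nk$. If $x$ is not good, then
$$0=\operatorname{tr}(xY)=k+\sum_{\chi\ne1}\lambda_\chi\chi(x).$$
Let $\delta$ be the least degree of a nontrivial irreducible character. By Cauchy–Schwarz,
$$\frac kn\le\sum_{\chi\neq1}\frac{|\chi(x)|^2}{\chi(1)}\le\frac{|C(x)|}{\delta}.$$
In both groups, every centralizer of odd order has order less than $1000$.

In $\mathbb B$ we have $\delta=4371$ and $n=13571955000$. Only the suborbit with product $3A$ is excluded from the relation, and it has length $2370830336$ [PS]. So $k/n>0.8$.

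In $\mathbb M$ we have $\delta=196883$ and $n<10^{20}$. The suborbits with products $4A$ and $4B$ both have length greater than $10^{18}$ [DMS, Section 5]. So $k/n>0.02$.

In both groups this contradicts the inequality. ∎

In the Tits group, the nontrivial elements of odd order have order $3$, $5$ or $13$. Those of order $3$ or $5$ centralize involutions. Those of order $13$ are real and lie in $\mathrm{PSL}_3(3)$. There are two classes of involutions. So for this socle the diameter is at most $1+3+1$.

Now let $L$ be sporadic. Then $D\le3$ by [MP, Lemma 6.2], which rests on work of Bates, Bundy, Hart and Rowley.

**Lemma 7.2.** *We have $\operatorname{out}(x)\le2$ for all $x\in G^\#$.*

*Proof.* We may assume that $x$ has odd order, so $x\in L$. Let $y$ be a power of $x$ of prime order $p$, and put $C=C_L(y)$. We may assume that $|C|$ is odd and that $L$ is not listed in Lemma 7.1(3).

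Suppose $|C|\ne p$. Then $(L,y^L,|C|)$ is one of
$$(HS,5C,25),\qquad (McL,5B,25),\qquad (He,7C,1029),\qquad (Th,13A,39).$$
In these four cases $F(C)$ contains, respectively, an element of class $5A$, an element of class $5A$, a Sylow $7$-subgroup, and an element of order $3$. So $F(C)^\#$ contains an element with centralizer of even order. Since $x$ normalizes $F(C)$, we are done.

Suppose $|C|=p$. Then $\langle x\rangle$ is a Sylow subgroup, and it suffices that some element of order $p$ has an arc to an involution. This is established in [DMS, Section 4] for the following pairs $(L,p)$:
$$(J_1,19),\ (Ru,29),\ (Fi_{24}',29),\ (J_4,29),\ (J_4,37),\ (J_4,43),\ (Ly,37),\ (Ly,67).$$

For $(HN,19)$ we have $x\in\mathrm{PSU}_3(8)$. The proof of Lemma 5.2 gives an arc from $x$ into some $H_v$. For an isotropic point $u\perp v$, the group $H_v$ commutes with the $2$-group $H_u$. So $\operatorname{out}(x)\le 2$.

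In every remaining case, $x$ is good in the subgroup shown below. This follows from Lemmas 4.1, 5.1 and 7.1, from (6.4), or from the presence of a nontrivial normal $2$-subgroup.

| $p$ | $L$ | subgroup |
|---|---|---|
| 5 | $M_{22}$ | $A_6$ |
| 7 | $M_{22},HS,J_2$ | $\mathrm{PSL}_2(7)$ |
| 7 | $J_1$ | $2^3{:}7$ |
| 11 | $M_{22},M_{24},J_1,HS,McL,Suz,Co_2$ | $\mathrm{PSL}_2(11)$ |
| 13 | $Suz,Fi_{22}$ | $\mathrm{PSL}_3(3)$ |
| 17 | $He,Fi_{23},Fi_{24}'$ | $\mathrm{Sp}_4(4)$ |
| 19 | $Th$ | $\mathrm{PSL}_2(19)$ |
| 23 | $M_{24},Co_1,Co_2,Co_3,J_4$ | $M_{23}$ |
| 23 | $Fi_{23},Fi_{24}'$ | $2^{11}{:}23$ |
| 31 | $Th,J_4$ | $2^5{:}31$ |
| 31 | $Ly$ | $\mathrm{PSL}_3(5)$ |

This completes the proof. ∎

Thus $d(x,z)\le6$ whenever $\operatorname{in}(z)\le1$. This condition holds if $z$ has even order. It also holds if the order of $z$ is odd and not a prime power. Indeed, such a class has at most two algebraic conjugates, while $4$ divides $|\mathrm{Aut}\langle z\rangle|$, so $N_L(\langle z\rangle)$ has even order.

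We are left with elements of Sylow subgroups whose normalizer in $G$ has odd order. Then $G=L$, the element $z$ has prime order $p$, and $N_G(\langle z\rangle)=p{:}\frac{p-1}2$. The cases are:

| $p$ | $G$ |
|---|---|
| 7 | $M_{22}$ |
| 11 | $M_{11},M_{12},M_{22},M_{23},HS,McL$ |
| 19 | $J_3,HN$ |
| 23 | $M_{23},M_{24},Co_1,Co_2,Co_3,Fi_{23},Fi_{24}'$ |
| 31 | $O'N,Th,\mathbb B$ |
| 47 | $\mathbb B$ |
| 59, 71 | $\mathbb M$ |

Choose $w\in N_G(\langle z\rangle)$ of prime order dividing $(p-1)/2$, so that $w\to z$. The table, applied to $w$, shows that $\operatorname{in}(z)\le2$, except that in $M_{23}$ it only gives $\operatorname{in}(z)\le3$. We finish group by group.

* **$M_{11},M_{12},J_3,O'N,\mathbb B,\mathbb M$.** Lemma 7.1 gives $d(x,z)\le1+3+2$.

* **$M_{22},M_{23},McL,Th,M_{24},Co_2$.** Take respectively
$$M=2^4{:}A_6,\quad 2^4{:}A_7,\quad 2^4{:}A_7,\quad 2^5.\mathrm{SL}_5(2),\quad 2^6{:}3.S_6,\quad 2^{10}{:}M_{22}{:}2.$$
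In each case $|M|^2>|G|$, and $O_2(M)$ meets every class of involutions. So $D\le2$ by Lemma 2.1. Hence $d(x,z)\le1+2+3$ in $M_{23}$, and $d(x,z)\le2+2+2$ in the other groups.

* **$Co_1,Fi_{23},Fi_{24}'$.** Here $w$ has order $11$. It lies in a subgroup $M=2^{11}{:}M_{24}$, $2.Fi_{22}$ or $2.Fi_{22}.2$ respectively, and it centralizes an involution $t\in O_2(M)$. Since $|M|^2>|G|$, we get $d(x,z)\le2+2+2$.

* **$HS$.** The element $w$ has order $5$ and lies in $M_{11}$, so it is inverted by an involution $t$ which is a square. Then $t\in2A$, and $|C_G(t)|^2=7680^2>|G|$. Again $d(x,z)\le2+2+2$.

* **$HN$.** The subgroup $A_{12}$ meets all classes of elements of order $2$ or $3$. So we may assume that $w$ lies in the subgroup $3^4<A_{12}$ generated by four disjoint $3$-cycles. This subgroup is normalized by involutions of all three cycle types in $A_{12}$. Hence involutions from both classes of $G$ have arcs to $w$. Lemma 2.1(1) gives $d(x,z)\le2+2+2$.

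* **$Co_3$.** The element $w$ has order $11$ and commutes with an involution of class $2B$. If $x$ is good, then $d(x,z)\le1+3+2$. Otherwise $x$ lies in $9B$, $15B$ or $21A$. Then $x$ has a power in $3A$, $3B$ or $7A$, and this power commutes with an involution of class $2A$. Lemma 2.1(1) gives $d(x,z)\le2+2+2$.

This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

Let $e>13$ be prime, $q=8^e$ and $L=\mathrm{Sz}(q)$. Let $G=L\rtimes E_0$, where $E_0$ is the group of field automorphisms of order $e$. Theorem A gives $\operatorname{diam}\Gamma(G)\le6$. We must find two vertices at distance at least $6$.

Since $q\equiv8\pmod e$, we have $e\nmid|L|$. So $E_0$ is a Sylow subgroup of $G$, and $N_G(E_0)=L_0\times E_0$ with $L_0=\mathrm{Sz}(8)$.

For $i\in\{5,7,13\}$, choose $a_i\in L_0$ of order $i$ and put $T_i=C_L(a_i)$. By the divisibility argument of Section 6, Case 1, these represent the three classes of maximal tori of $L$. Write $T=T_{13}$, and let $U$ be the standard Sylow $2$-subgroup of $L$.

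### 8.1. Reduction to double cosets

**Lemma 8.1.** *Let $x$ generate $T$, and let $g\in L$. If $d(x,x^g)\le5$, then*
$$g\in T\,L_0\,N_L(A)\,L_0\,T\quad\text{for some }A\in\{U,T_5,T_7,T_{13}\}.$$

*Proof.* Let $\mathcal A$ be the set of Sylow $2$-subgroups and maximal tori of $L$. Its members are Hall subgroups which partition $L$ [Su]. Let $\mathcal E$ be the set of Sylow $e$-subgroups of $G$.

For $y\in L^\#$, let $A(y)$ be the member of $\mathcal A$ containing $y$. For $y\notin L$, let $A(y)$ be the subgroup of order $e$ in $\langle y\rangle$. We claim that
$$v\to y\ \Longrightarrow\ v\in K:=N_G(A(y)).\tag{8.1}$$

The argument comes from [DLN]. A nontrivial power of $y$ lies in the Hall subgroup $A(y)$, whose distinct conjugates meet trivially. Hence $y\in K^h$ only if $h\in K$. So $[h,y]\in K$ implies $y^h\in K$, and then $h\in K$. Descending induction along the Engel commutators proves (8.1).

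Write $A\Rightarrow B$ if a nontrivial element of $A$ normalizes $B$. By (8.1), $v\to y$ implies $A(v)\Rightarrow A(y)$. The normalizers in $L$ of the members of $\mathcal A$ have orders $q^2(q-1)$, $2(q-1)$ and $4(q\pm\sqrt{2q}+1)$. So for distinct $A,B\in\mathcal A\cup\mathcal E$, the relation $A\Rightarrow B$ forces one of the following:

* (i) one of $A,B$ lies in $\mathcal E$ and normalizes the other, which lies in $\mathcal A$;
* (ii) $A$ is a split torus and $B$ is a Sylow $2$-subgroup;
* (iii) $A$ is a Sylow $2$-subgroup and $B$ is a torus.

For a conjugate $T'$ of $T$, let $\mathcal E(T')$ be the set of members of $\mathcal E$ that normalize $T'$. Let $\mathcal N(T')$ be the set of members of $\mathcal A$ normalized by some member of $\mathcal E(T')$. In particular, $T'\in\mathcal N(T')$.

We have $N_G(T)=T\rtimes(C_4\times E_0)$ with $C_4\le L_0$. So $\mathcal E(T)$ consists of the $T$-conjugates of $E_0$, and each involution of $N_L(T)$ centralizes one of them. Therefore
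$$\text{if $A$ is a Sylow $2$-subgroup and $A\Rightarrow T'$, then $A\in\mathcal N(T')$.}\tag{8.2}$$

Put $T'=T^g$. A path of length at most $5$ from $x$ to $x^g$ gives a chain
$$T=A_0\Rightarrow A_1\Rightarrow\dots\Rightarrow A_5=T'.$$
The element $x$ normalizes $A_1$ and has order greater than $|L_0|$, so $A_1=T$. Hence $A_2\in\{T\}\cup\mathcal E(T)$ and $A_3\in\mathcal E(T)\cup\mathcal N(T)$. We show that $\mathcal N(T)\cap\mathcal N(T')\ne\emptyset$.

Suppose $A_4\in\mathcal E$, so that $A_4\in\mathcal E(T')$. If $A_3=A_4$, then $T'$ lies in the intersection. Otherwise $A_3$ does.

Suppose $A_4\in\mathcal A$. Then $A_4$ is $T'$ or a Sylow $2$-subgroup, and $A_4\in\mathcal N(T')$ by (8.2). There are three possibilities for the step $A_3\Rightarrow A_4$.

* If $A_3=A_4$, or the step has type (i), then $A_4\in\mathcal N(T)$.
* If it has type (ii), some member of $\mathcal E(T)$ normalizes $A_3$. This member has odd order, so it normalizes both Sylow $2$-subgroups normalized by $A_3$. Again $A_4\in\mathcal N(T)$.
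* If it has type (iii), then $A_4=T'$, and $A_3$ lies in the intersection by (8.2).

By Sylow's theorem, the $E_0$-invariant members of each conjugacy class in $\mathcal A$ form a single $L_0$-orbit. Thus $A^{n\tau}=A^{n'\tau'g}$ for some $A\in\{U,T_5,T_7,T_{13}\}$, some $n,n'\in L_0$ and some $\tau,\tau'\in T$. The lemma follows. ∎

### 8.2. The double cosets do not cover $L$

The following proposition completes the proof of Theorem B.

**Proposition 8.2.** *For all sufficiently large primes $e$, the four sets in Lemma 8.1 do not cover $L$.*

*Proof.* **Step 1: algebraic set-up.** Let $\mathbf G=\mathrm{Sp}_4$ in characteristic $2$. Let $\mathbf B$ be its upper triangular Borel subgroup, and let $w_0$ be the antidiagonal permutation matrix. Let $\pi$ be the special isogeny of $\mathbf G$. It is defined over $\mathbb F_2$ and preserves $\mathbf B$, and $\pi^2$ squares all matrix entries. It maps $\operatorname{diag}(d_1,d_2,\dots)$ to $\operatorname{diag}(d_1d_2,d_1/d_2,\dots)$.

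For an algebraically closed field $\mathbb K$ of characteristic $2$ with an automorphism $\theta$, put
$$S(\mathbb K)=\{g\in\mathbf G(\mathbb K):\pi(g)=\theta(g)\}.$$
For $\overline{\mathbb F}_2$ with the automorphism $\theta_e:\lambda\mapsto\lambda^{\sqrt{2q}}$, this group is $L$, and $N_L(U)=L\cap\mathbf B$.

Since $\pi$ swaps the two simple reflections, $S(\mathbb K)\subseteq\mathbf B\cup\mathbf Bw_0\mathbf B$. Hence, for $y\in S(\mathbb K)$,
$$y_{41}=0\ \Longrightarrow\ y\in\mathbf B,\qquad\qquad y_{11}=0\ \Longrightarrow\ y\in w_0\mathbf B.\tag{8.3}$$

The $a_i$ are regular semisimple. So $\mathbf T=C_{\mathbf G}(a_{13})$ and the groups $N_{\mathbf G}(\langle a_i\rangle)$ have dimension $2$. Consider the multiplication map
$$\mu:\mathbf T\times L_0\times\mathbf B\times L_0\times\mathbf T\longrightarrow\mathbf G.$$
Its source has dimension $2+6+2=10=\dim\mathbf G$. So there is a dense open set $\mathbf V\subseteq\mathbf G$, defined over $\overline{\mathbb F}_2$, over which the fibres of $\mu$ are finite, possibly empty. We shrink $\mathbf V$ so that it misses the three sets $\mathbf TL_0N_{\mathbf G}(\langle a_i\rangle)L_0\mathbf T$, which have dimension at most $6$. None of these choices depends on $e$.

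It suffices to prove the following first-order statement for $(\overline{\mathbb F}_2,\theta_e)$, for all large primes $e$.

> $(\dagger)$ There is $g\in\mathbf V(\mathbb K)\cap S(\mathbb K)$ such that no point of $\mu^{-1}(g)$ has all five coordinates in $S(\mathbb K)$.

**Step 2: an ultraproduct.** Suppose $(\dagger)$ fails for infinitely many primes $e$. Let $(\mathbb K,\theta)$ be a non-principal ultraproduct of the corresponding fields $(\overline{\mathbb F}_2,\theta_e)$, with $\overline{\mathbb F}_2$ embedded diagonally. By Łoś's theorem, $(\dagger)$ fails in $\mathbb K$.

We use Hrushovski's theorem [H]; see also [SV]. It states that a non-principal ultraproduct of algebraically closed fields with Frobenius automorphisms $\lambda\mapsto\lambda^{Q}$, $Q\to\infty$, is a model of the theory ACFA. Equivalently [CH], it is existentially closed among fields with an automorphism.

Put $k=\{\lambda\in\mathbb K:\theta^2(\lambda)=\lambda^2\}$. This is the ultraproduct of the fields $\mathbb F_q$. Since $q$ has order $4$ modulo $13$, the matrix $a_{13}$ acts irreducibly on $k^4$.

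We claim that $S(\mathbb K)$ is Zariski dense in $\mathbf G$. It contains
$$h(\lambda)=\operatorname{diag}\big(\lambda\theta(\lambda),\ \lambda,\ \lambda^{-1},\ (\lambda\theta(\lambda))^{-1}\big)\qquad(\lambda\in k^\times).$$
For fixed integers $(m,n)\ne(0,0)$ and large $q$, we have $0<|m+n\sqrt{2q}|<q-1$. So no nontrivial character of the diagonal torus is trivial on all the $h(\lambda)$, and the closure of $S(\mathbb K)$ contains this torus.

The closure therefore meets the unipotent radical of $\mathbf B$ in a product of root subgroups. It contains a regular unipotent element of $\mathrm{Sz}(2)\cap\mathbf B$, so it contains both simple root subgroups. It also contains $w_0$, so it equals $\mathbf G$.

**Step 3: a solution over a valued field.** Let $\mathbb K'=\mathbb K((\varepsilon^{\mathbb R}))$ be the field of Hahn series, which is algebraically closed. Extend $\theta$ to $\mathbb K'$ by
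$$\theta\Big(\sum c_\gamma\varepsilon^\gamma\Big)=\sum\theta(c_\gamma)\varepsilon^{\sqrt2\,\gamma}.$$

We claim that each $\tau\in\mathbf T(\mathbb K')\cap S(\mathbb K')$ involves no negative powers of $\varepsilon$. Write $\tau=\varepsilon^\gamma(\tau_0+\text{higher terms})$, where $\tau_0\neq0$ is a matrix over $\mathbb K$. From $\theta^2(\tau)=\pi^2(\tau)$ we see that $\tau_0$ has entries in $k$. It commutes with $a_{13}$, so it is invertible by Schur's lemma. Now $\det\tau=1$ forces $\gamma=0$, which proves the claim. Taking constant terms also shows that $\tau_0\in\mathbf T(\mathbb K)\cap S(\mathbb K)$.

Put
$$h=\operatorname{diag}(\varepsilon^{-1-\sqrt2},\ \varepsilon^{-1},\ \varepsilon,\ \varepsilon^{1+\sqrt2})\in S(\mathbb K').$$
The sets $\mathbf TL_0\mathbf B$ and $w_0\mathbf BL_0\mathbf T$ have dimension at most $8$. By density, we can choose $g_1,g_2\in S(\mathbb K)$ such that
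$$g_1\notin\mathbf TL_0\mathbf B,\qquad g_2\notin w_0\mathbf BL_0\mathbf T,\qquad g:=g_1hg_2\in\mathbf V(\mathbb K').$$

We show that $g$ witnesses $(\dagger)$ in $\mathbb K'$. Suppose that $(\tau,n,b,n',\tau')\in\mu^{-1}(g)$ has all its coordinates in $S(\mathbb K')$. Then
$$b=(n^{-1}\tau^{-1}g_1)\,h\,(g_2\tau'^{-1}n'^{-1}).$$
The two outer factors involve no negative powers of $\varepsilon$. Their constant terms are
$$y=n^{-1}\tau_0^{-1}g_1,\qquad y'=g_2(\tau_0')^{-1}n'^{-1},$$
and both lie in $S(\mathbb K)$. The coefficient of $\varepsilon^{-1-\sqrt2}$ in $b_{41}$ is $y_{41}y'_{11}$. This coefficient vanishes, because $b$ is upper triangular. By (8.3), either $g_1\in\mathbf TL_0\mathbf B$ or $g_2\in w_0\mathbf BL_0\mathbf T$. Both are excluded.

**Step 4: descent.** The fibre $\mu^{-1}(g)$ is a finite set $\{m_1,\dots,m_N\}$. By quantifier elimination for algebraically closed fields, the condition $\mu^{-1}(g)\subseteq\{m_1,\dots,m_N\}$ is equivalent to a quantifier-free formula in $g,m_1,\dots,m_N$. So the following statement is existential, with parameters in $\overline{\mathbb F}_2$:

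> There exist $g\in\mathbf V$ and $m_1,\dots,m_N\in\mathbf G^5$ such that $\pi(g)=\theta(g)$, $\ \mu^{-1}(g)\subseteq\{m_1,\dots,m_N\}$, and $\pi(m_j)\ne\theta(m_j)$ for every $j$.

It holds in $\mathbb K'$. Since $\mathbb K$ is existentially closed, it holds in $\mathbb K$. Thus $(\dagger)$ holds in $\mathbb K$, a contradiction. ∎

## References

Numbered statements in papers available on arXiv are cited from the arXiv versions.

* **[At]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
* **[CH]** Z. Chatzidakis, E. Hrushovski, Model theory of difference fields, *Trans. Amer. Math. Soc.* 351 (1999).
* **[DLN]** E. Detomi, A. Lucchini, D. Nemmi, The Engel graph of a finite group, *Forum Math.* (2023); arXiv:2202.13737.
* **[DMS]** F. Dalla Volta, F. Mastrogiacomo, P. Spiga, On the strong connectivity of the 2-Engel graphs of almost simple groups, *J. Group Theory*, doi:10.1515/jgth-2023-0060; arXiv:2304.09610.
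* **[DPV]** A. Devillers, J. Parkinson, H. Van Maldeghem, Automorphisms and opposition in twin buildings, *J. Aust. Math. Soc.* 94 (2013).
* **[GLS]** D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.
* **[GNT]** R. M. Guralnick, G. Navarro, P. H. Tiep, Finite groups with odd Sylow normalizers, *Proc. Amer. Math. Soc.* 144 (2016); arXiv:1602.04797.
* **[H]** E. Hrushovski, The elementary theory of the Frobenius automorphisms, arXiv:math/0406514.
* **[LS1]** A. Lucchini, P. Spiga, The Engel graph of almost simple groups, *Israel J. Math.* (2025), doi:10.1007/s11856-025-2806-2; arXiv:2205.14984.
* **[LS2]** A. Lucchini, P. Spiga, On the diameter of Engel graphs, *J. Algebra Appl.*, doi:10.1142/S0219498825502391; arXiv:2311.04486.
* **[MP]** G. L. Morgan, C. W. Parker, The diameter of the commuting graph of a finite group with trivial centre, *J. Algebra* 393 (2013); arXiv:1301.2341.
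* **[PS]** C. E. Praeger, L. H. Soicher, *Low Rank Representations and Graphs for Sporadic Groups*, Cambridge University Press, 1997.
* **[R]** P. Rowley, Finite groups admitting a fixed-point-free automorphism group, *J. Algebra* 174 (1995).
* **[Su]** M. Suzuki, On a class of doubly transitive groups, *Ann. of Math.* 75 (1962).
* **[SV]** K. V. Shuddhodan, Y. Varshavsky, The Hrushovski–Lang–Weil estimates, *Algebr. Geom.* 9 (2022).
* **[W]** H. N. Ward, On Ree's series of simple groups, *Trans. Amer. Math. Soc.* 121 (1966).
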